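# Sharp Limits on the Conversion from Classical to Quantum Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measuring a bath $B$ after a fixed scrambling evolution leaves the remaining system $A$ in a random state. Mok *et al.* showed that each bit of classical entropy in the choice of initial basis state is worth one bath qubit. The gain stops at one bit per qubit, so a $k$-design on $N_A$ qubits still needs a bath of about $(k-1)N_A/2$ qubits. Here we determine how far the conversion can be continued when classical randomness controls only single-qubit rotations. Random product initial states supply $\log_2(k+1)$ bits per qubit, which reduces the bath to $O(kN_A/\log k)$. If rotations are also allowed after the evolution, a logarithmic bath suffices for every $k\le7$, while an extensive bath is necessary for $k\ge8$. The designs have small relative error, and no choice of dynamics improves the thresholds. The same rates are attained by one fixed one-dimensional circuit of logarithmic depth, which is optimal.

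***Introduction.—*** Random quantum states are a basic resource for benchmarking and tomography, and a probe of quantum chaos. Most uses require only a $k$-design, an ensemble whose first $k$ moments approximate those of the Haar ensemble. Random circuits produce designs at low depth [1–3], but resample their entangling gates in every run.

Deep thermalization works with fixed dynamics instead [4–7]. One evolves $N=N_A+N_B$ qubits and measures the $N_B$ bath qubits. The conditional states of the others form the projected ensemble. Since there are only $2^{N_B}$ outcomes, a $k$-design requires $N_B\gtrsim kN_A$. This also limits the recent guarantees based on global $2k$-designs [8,9].

Mok, Haug, Shaw, Endres and Preskill [10] relaxed the requirement by drawing the initial state from an orthonormal set, with Rényi 2-entropy $S_c$. For Haar random dynamics, a replica calculation gave the root-mean-square normalized Hilbert-Schmidt distance

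$$\big(\Delta^{(k)}_{\rm rms}\big)^2\simeq\frac{1}{k!\,2^{S_c+N_B-kN_A}}.\tag{1}$$

Orthogonality forces $S_c\le N$, so the effective bath is at most $N_A+2N_B$. To our knowledge, $N_B\approx(k-1)N_A/2$ remains the smallest bath known for a single use of a fixed unitary on product states. Other proposals use further resources, such as repeated rounds of evolution and measurement [11] or random evolution times [12,13].

Here we remove this cap and find the limits that replace it. The reason is simple: $k$ copies of a qubit basis state span two dimensions, whereas $k$ copies of an arbitrary qubit state span $k+1$. We prove that a generic unitary converts all of this additional entropy. We also strengthen the guarantee from Hilbert-Schmidt distance to relative error, and replace the Haar random unitary by a shallow circuit. The proofs, given in the Supplemental Material (SM), use no replica continuation.

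***Projected ensembles with classical control.—*** Write $d_A=2^{N_A}$, $d_B=2^{N_B}$ and $d=d_Ad_B$. Split the bath into $B_0$ and $B_1$, with $N_0$ and $N_1$ qubits. A classical seed $x$, drawn from a distribution $q$ on a finite set, selects an initial state $|x\rangle$, an orthonormal basis $\{|y\rangle\}$ of $B_1$, and a unitary $u_x$ on $A$.

The state evolves under a fixed unitary $U$. We then measure $B_1$ in the selected basis, measure $B_0$ in the computational basis $\{|z\rangle\}$, and apply $u_x$. With $\omega=(x,y)$, define

$$|\phi_{\omega z}\rangle=\sqrt{d_B}\;u_x\langle y,z|U|x\rangle,\qquad w_{\omega z}=\langle\phi_{\omega z}|\phi_{\omega z}\rangle .$$

Given $x$, the outcome $(y,z)$ has probability $w_{\omega z}/d_B$. Writing $\phi$ for $|\phi\rangle\langle\phi|$, the $k$-th moment of the output is

$$\rho^{(k)}=\mathbb E_{\omega,z}\;w_{\omega z}^{1-k}\,\phi_{\omega z}^{\otimes k},$$

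where $x\sim q$ and $y,z$ are averaged uniformly. Reference [10] has $B_0=B$, $u_x=I$ and orthonormal $|x\rangle$.

The Haar moment is $\rho_H^{(k)}=\Pi/D_k$, where $\Pi$ projects onto the symmetric subspace and $D_k=\binom{d_A+k-1}{k}$. We use the normalized Schatten distances

$$\Delta_\alpha^{(k)}=\|\rho^{(k)}-\rho_H^{(k)}\|_\alpha\big/\|\rho_H^{(k)}\|_\alpha ,$$

which satisfy $\Delta_1^{(k)}\le\Delta_2^{(k)}\le\Delta_\infty^{(k)}$. Equation (1) concerns $\alpha=2$. The bound $\Delta^{(k)}_\infty\le\epsilon$ means relative error $\epsilon$, that is, $(1-\epsilon)\rho_H^{(k)}\preceq\rho^{(k)}\preceq(1+\epsilon)\rho_H^{(k)}$. By partial trace, it passes to all lower moments.

***Conversion beyond orthogonal states.—*** We collect the classical choices into a control state

$$|\omega\rangle=|u_x\rangle\otimes|\bar y\rangle\otimes|x\rangle ,$$

where $|u\rangle=d_A^{-1/2}\sum_{ab}u_{ab}|a,b\rangle$ and the bar denotes complex conjugation. The relevant resource is the min-entropy of its moments,

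$$\sigma^{(j)}=\mathbb E_\omega(|\omega\rangle\langle\omega|)^{\otimes j},\qquad H_j=-\log_2\|\sigma^{(j)}\|_\infty,\qquad H_0=0 .$$

**Theorem 1** (Conversion of arbitrary classical control). *Let $U$ be Haar random, $k\ge2$ and $0<\delta<1$. Set $\ell=3kN+\ln(8/\delta)$, $C=650$ and*

$$\epsilon^2=(C\ell)^{k+1}\max_{0\le j\le k}2^{\,jN_A-H_j-N_0}.\tag{2}$$

*If $\ell\le d_A$ and $\epsilon\le1$, then $\Delta^{(k)}_\infty\le\epsilon$ with probability at least $1-\delta$.*

For equiprobable orthonormal inputs, $H_j=S_c$ for all $j\ge1$, so the threshold of Eq. (1) already holds in relative error. For non-orthogonal states, $H_j$ grows with $j$. We exploit this in three nested protocols:

- **I.** The seed selects a product initial state, and $B$ is measured in the computational basis.
- **II.** The seed also selects a measurement basis for each bath qubit.
- **III.** The seed also selects a final rotation of each qubit of $A$.

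From now on, the seed is uniform over $2^{S_c}$ values, and we call the list of settings the codebook. Let

$$h_j=\log_2(j+1),\qquad \kappa_j=\frac1{j+1}\binom{j+1}{\lfloor j/2\rfloor}.$$

The critical bath ratios of the three protocols are

$$r_k^{\rm I}=\frac{k-h_k}{1+h_k},\qquad r_k^{\rm II}=\frac12\Big(\frac{k}{h_k}-1\Big),\qquad r_k^{\rm III}=\frac12\max\Big\{0,\frac{\log_2\kappa_k}{h_k}-1\Big\}.$$

Our main result is the following.

**Theorem 2** (Sharp thresholds). *Fix a protocol, $k\ge2$, $r>0$ and $s\ge0$. Let $N_B=\lfloor rN_A\rfloor$ and $S_c=\lfloor sN_A\rfloor$, with $N_A$ sufficiently large.*

*(a) If $r>r_k$ and $r+s>k$, a Haar random $U$ and a random codebook give $\Delta_\infty^{(k)}\le2^{-\Omega(N)}$, except with probability $2e^{-N^2}$.*

*(b) If $r<r_k$ or $r+s<k$, every $U$ and every codebook give $\Delta_\infty^{(k)}\ge1$. In protocols I and II, the trace distance $\Delta_1^{(k)}/2$ also tends to 1.*

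*(c) In protocol III with $k\le7$, relative error $\epsilon\in[2^{-N_A},1/2]$ is achieved with probability $1-\epsilon$ using only $N_B=O(\log(N_A/\epsilon))$ and $S_c=kN_A$.*

| Critical $N_B/N_A$ | $k=2$ | 3 | 4 | 7 | 8 | 15 | large $k$ |
|---|---|---|---|---|---|---|---|
| No classical randomness | 2 | 3 | 4 | 7 | 8 | 15 | $k$ |
| Basis states [10] | 0.5 | 1 | 1.5 | 3 | 3.5 | 7 | $k/2$ |
| Protocol I | 0.16 | 0.33 | 0.51 | 1 | 1.16 | 2.2 | $k/\log_2k$ |
| Protocol II | 0.13 | 0.25 | 0.36 | 0.67 | 0.76 | 1.38 | $k/(2\log_2k)$ |
| Protocol III | 0 | 0 | 0 | 0 | 0.10 | 0.69 | $k/(2\log_2k)$ |

The condition $r+s>k$ says that one bit remains worth one bath qubit throughout the achievable region. In protocol II, the largest effective bath is $(N_A+2N_B)\log_2(k+1)$, which exceeds the cap of Ref. [10] by a factor unbounded in $k$. The change at $k=8$ in protocol III arises because $\kappa_7=7<8$, whereas $\kappa_8=14>9$.

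Protocol I changes only the initial state, and can be compared with Eq. (1) including the constant. Proposition 1 in the SM extends Eq. (1) to arbitrary input ensembles. For independent Haar random qubits with $Nh_k\le kN_A$, it gives

$$\big(\Delta^{(k)}_{\rm rms}\big)^2=\frac{1+o(1)}{k!\,2^{N\log_2(k+1)+N_B-kN_A}}.\tag{3}$$

***Optimal conversion at logarithmic depth.—*** A Haar random unitary requires exponentially many gates. The same rates can be reached with far less scrambling if the bath is interspersed with the system.

**Theorem 3** (Shallow circuits). *Fix a protocol and $k,r,s$ as in Theorem 2(a). There is $c>0$ such that the following holds for large $N_A$ and $2^{-cN_A}\le\epsilon\le1/2$. A fixed nearest-neighbor circuit on a line, of depth $O(\log(N_A/\epsilon))$, achieves $\Delta_\infty^{(k)}\le\epsilon$ with $N_B\le rN_A$ and $S_c\le sN_A$. The codebook is specified by tables with $\mathrm{poly}(N_A/\epsilon)$ entries. Conversely, any nearest-neighbor circuit on a line achieving $\Delta_2^{(2)}\le\epsilon$ has depth $\Omega(\log(N_A/\epsilon))$.*

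Thus the bath rate, the seed rate and the order of the depth can be optimized simultaneously. The case $s=0$ gives a single logarithmic-depth state whose projected ensemble is a relative-error $k$-design with $N_B/N_A$ arbitrarily close to $k$.

The circuit scrambles blocks of logarithmic size and joins them by Bell measurements, without feedforward. This follows the gluing idea of Refs. [2,3,14] and the theory of random matrix product states [15]. The closest construction is that of Lami *et al.* [16], who analyze a glued circuit by the replica method, with two measured bond registers per system site. Here the measured links form an arbitrarily small fraction of each block, and the error is bounded rigorously for a single circuit.

***Application: Classical shadow tomography.—*** In the shadow protocol of Refs. [10,17,18], an unknown state $\rho_A$ is joined to a bath in a random basis state, $U$ is applied, and all qubits are measured. Suppose that we first apply random single-qubit Clifford gates to $A$, as in locally scrambled shadows [19].

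The resulting measurement operators are $d_A$ times the weighted states $\psi$ of the ensemble generated by $U^\dagger$, with uniformly random basis inputs and Clifford output rotations. The Clifford group is a unitary 3-design [20], so Eq. (S5) below gives $2^{jN_A-H_j}=\kappa_j^{N_A}2^{-N}\le1$ for $1\le j\le3$. By Theorem 1, a typical $U$ yields $\Delta_\infty^{(3)}\le\epsilon$ with $N_B=O(\log(N_A/\epsilon))$, for $\epsilon\ge2^{-N_A}$. Basis states alone need $N_B\ge N_A-O(1)$ for this.

For $O\succeq0$, we have $\mathbb E\langle\psi|O|\psi\rangle^m=d_A\mathrm{Tr}[\rho^{(m+1)}(\rho_A\otimes O^{\otimes m})]$, which is within a factor $1\pm\epsilon$ of its Haar value for $m\le2$. As in Ref. [2], the estimator $(d_A+1)\langle\psi|O|\psi\rangle-\mathrm{Tr}\,O$ therefore has bias at most $2\epsilon\,\mathrm{Tr}\,O$ and variance at most $6(1+\epsilon)(\mathrm{Tr}\,O)^2$. Post-processing still requires classical simulation of $U$.

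***Discussion.—*** We have determined the bath size and seed length needed to generate $k$-designs from one fixed unitary and single-qubit classical control. The constant in Theorem 1 is large, so Eq. (3) is the better guide at small sizes. Our results concern generic unitaries and circuits. We do not prove them for time-independent local Hamiltonians, where product states of different energies may behave differently. It also remains open whether the bath can be removed entirely for $k\le7$, and whether protocol III has a lower threshold in trace distance.

---

# Supplemental Material

## I. Preliminaries

We write $\|\cdot\|$ for the operator norm, $d_0=2^{N_0}$ and $d_1=2^{N_1}$. For $Y\succeq0$, the notation $X=(1\pm\eta)Y$ means $(1-\eta)Y\preceq X\preceq(1+\eta)Y$. We use four standard facts.

**(F1)** [21, Thm. 4.1.1] Let $Z$ be an $n_1\times n_2$ matrix that is linear in independent centered Gaussians, and let $v=\max\{\|\mathbb EZZ^\dagger\|,\|\mathbb EZ^\dagger Z\|\}$. Then $\Pr(\|Z\|\ge t)\le(n_1+n_2)e^{-t^2/2v}$.

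**(F2)** [21, Thm. 6.1.1] Let $X_i$ be independent $n\times n$ matrices with $0\preceq X_i\preceq RI$ and $\|\sum_i\mathbb EX_i\|\le\mu$. Their variance is at most $R\mu$, so the matrix Bernstein inequality gives

$$\Pr\Big(\Big\|\sum_i(X_i-\mathbb EX_i)\Big\|\ge t\Big)\le2n\exp\Big(-\frac{t^2/2}{R\mu+Rt/3}\Big).$$

**(F3)** The weight $p$ of a Haar random state in $\mathbb C^d$ on a rank-$a$ projector has the law $\mathrm{Beta}(a,d-a)$. For $w=pd/a$ and $\eta\le1/2$,

$$\Pr(w<\theta)\le(e\theta)^a,\qquad\Pr(|w-1|>4\eta)\le4e^{-a\eta^2/4}.$$

The first bound follows from $\Pr(p\le t)\le\binom{d-1}{a}t^a$. The second is the Chernoff bound applied to the two Gamma variables whose ratio is $p$.

**(F4)** [1,22] For each fixed $t$, there is $c_t>0$ with the following property on all sufficiently long chains of even length. For a brickwork circuit with $T$ double layers of Haar random two-qubit gates, $\mathbb E[U^{\otimes t}\otimes\bar U^{\otimes t}]$ is within $e^{-c_tT}$ of its Haar value in operator norm.

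## II. Quantum randomness of the projected ensemble

We first bound the contribution of one outcome $z$, and then show that the sum over $z$ concentrates. Let $\Gamma=\max_{0\le j\le k}2^{jN_A-H_j}\ge1$. For a random matrix $X$, write $[X]=(\mathbb E\|X\|^\ell)^{1/\ell}$.

### A. A single outcome

The next proof adapts the iterated Khintchine method for matrix chaos [23,24] and the comparison of Haar and Gaussian matrices by polar decomposition [25].

**Lemma 1.** *For each $z$, the operator $Y_z=\mathbb E_\omega\phi_{\omega z}^{\otimes k}$ satisfies $[Y_z]\le(16k\ell/d_A)^k\,\Gamma$.*

*Proof.* For a $d\times d$ matrix $G$, let $g$ be the vector with entries $g_{bci}=\langle b,c,z|G|i\rangle$, where $b,c,i$ label bases of $A$, $B_1$ and $AB$. Then $u_x\langle y,z|G|x\rangle=L_\omega g$, with $(L_\omega)_{a,bci}=(u_x)_{ab}\,\bar y_c\,x_i$. These matrices satisfy

$$L_\omega L_\omega^\dagger=I_A,\qquad\mathrm{Tr}(L_\omega^\dagger L_{\omega'})=d_A\langle\omega|\omega'\rangle.\tag{S1}$$

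Let $\mu_\omega=q(x)/d_1$. Define $Z(g_1,\dots,g_k)$ to be the matrix with columns $\sqrt{\mu_\omega}\bigotimes_{l=1}^kL_\omega g_l$, and put $Z(G)=Z(g,\dots,g)$. Thus $Y_z=d_B^kZ(U)Z(U)^\dagger$.

*Step 1: independent Gaussians.* Let $g_1,\dots,g_k$ be independent standard complex Gaussian vectors. For $i+j\le k$, define

$$R_{i,j}=\mathbb E_\omega\Big[\bigotimes_{l=1}^iL_\omega g_lg_l^\dagger L_\omega^\dagger\otimes\big(d_A|\omega\rangle\langle\omega|\big)^{\otimes j}\Big].$$

Each acts on a space of dimension at most $d^{3k}$. Condition on $g_1,\dots,g_{i-1}$ and write $R_{i-1,j}=\sum_\omega v_\omega v_\omega^\dagger$, with $v_\omega$ the evident product vectors. Up to reordering of tensor factors, $R_{i,j}=MM^\dagger$, where $M$ has columns $v_\omega\otimes L_\omega g_i$. By Eq. (S1),

$$\mathbb EMM^\dagger=R_{i-1,j}\otimes I_A,\qquad(\mathbb EM^\dagger M)_{\omega\omega'}=d_A\langle v_\omega|v_{\omega'}\rangle\langle\omega|\omega'\rangle .$$

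The second matrix is the Gram matrix of the vectors $\sqrt{d_A}\,v_\omega\otimes|\omega\rangle$. It therefore has the same norm and rank as $R_{i-1,j+1}$. Since $M$ vanishes on its kernel, we may take both dimensions of $M$ to be at most $d^{3k}$.

By (F1), $\|M\|^2$ is stochastically dominated by $2v(\ln(2d^{3k})+E)$, where $E$ is a unit exponential variable and $v\le\|R_{i-1,j}\|+\|R_{i-1,j+1}\|$. Both $\ln(2d^{3k})$ and $(\mathbb EE^\ell)^{1/\ell}$ are at most $\ell$. Minkowski's inequality gives

$$[R_{i,j}]\le4\ell\big([R_{i-1,j}]+[R_{i-1,j+1}]\big).$$

Iterating down to $\|R_{0,j}\|=2^{jN_A-H_j}\le\Gamma$ yields $[R_{k,0}]\le(8\ell)^k\Gamma$.

*Step 2: identical Gaussians.* Put $g=k^{-1/2}\sum_lg_l$, which is again standard Gaussian. The residuals $g_l-k^{-1/2}g$ are independent of $g$, and their joint law is invariant under a common phase rotation. Since $Z$ is complex multilinear, every term containing a residual averages to zero. Hence

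$$\mathbb E[Z(g_1,\dots,g_k)\,|\,g]=k^{-k/2}Z(g,\dots,g).$$

For a matrix $G$ of independent standard complex Gaussians, Jensen's inequality then gives $[Z(G)Z(G)^\dagger]\le(8k\ell)^k\Gamma$.

*Step 3: Haar unitaries.* In the polar decomposition $G=U|G|$, the unitary $U$ is Haar random and independent of $|G|$. The operator $\mathbb E|G|^{\otimes k}$ commutes with all permutations and all $V^{\otimes k}$, so it acts on the symmetric subspace as a scalar $\lambda$. The columns of $Z(G)$ are linear in $G^{\otimes k}|x\rangle^{\otimes k}$, and therefore $\mathbb E[Z(G)|U]=\lambda Z(U)$.

Let $m_p=\mathbb E\,\mathrm{Tr}|G|^p/d$, so that $m_2=d$ and $m_4=2d^2$. Jensen's and Hölder's inequalities give

$$\lambda=\mathbb E\big(\langle0|\,|G|\,|0\rangle\big)^k\ge m_1^k,\qquad m_1\ge m_2^{3/2}m_4^{-1/2}=\sqrt{d/2}.$$

A last use of Jensen's inequality gives $[Y_z]\le d_B^k(2/d)^k(8k\ell)^k\Gamma$. ∎

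### B. Proof of Theorem 1

Write $D_k\rho^{(k)}=\sum_zX_z$, where $X_z=(D_k/d_0)\,\mathbb E_\omega w_{\omega z}^{1-k}\phi_{\omega z}^{\otimes k}$. Let $\beta_z=\Pr_\omega(w_{\omega z}<e^{-2})$. Separating these $\omega$ from the rest,

$$d_0\|X_z\|\le e^{2k-2}D_k\|Y_z\|+e^{-2}D_k\beta_z .$$

By (F3), $\mathbb E_U\beta_z\le e^{-d_A}\le e^{-\ell}$. Markov's inequality gives $\beta_z\le1/D_k$ except with probability $D_ke^{-\ell}$, and $\|Y_z\|\le e[Y_z]$ except with probability $e^{-\ell}$.

Since $k\le d_A$, we have $D_k\le(2ed_A/k)^k$. With $R=(32e^3\ell)^k\Gamma/d_0$, Lemma 1 and $d_0D_k\le d^k$ imply

$$\sum_z\Pr(\|X_z\|>R)\le2d_0D_ke^{-\ell}\le\frac{\delta}{4d_0D_k}.\tag{S2}$$

Now replace $U$ by $VU$, where $V=\sum_zV_z\otimes I_{B_1}\otimes|z\rangle\langle z|$ and the $V_z$ are independent Haar unitaries on $A$. This changes neither the law of the unitary nor the weights $w_{\omega z}$. Conditioned on $U$, the $X_z$ are independent and satisfy

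$$\sum_z\mathbb E_VX_z=\Pi,\qquad\|X_z\|\le D_k .$$

Let $X_z'=X_z\mathbf 1[\|X_z\|\le R]$. By Eq. (S2), all $X'_z$ equal $X_z$ except with probability $\delta/4$.

By Eq. (S2) and Markov's inequality, except with probability $\delta/4$ over $U$, we also have $\sum_z\Pr_V(\|X_z\|>R)\le1/(d_0D_k)$. For such $U$,

$$(1-1/d_0)\,\Pi\preceq\sum_z\mathbb E_VX'_z\preceq\Pi .$$

Set $t=\sqrt{3R\ell}$. Since $32e^3<C$, we have $1/d_0\le t\le\epsilon/2\le1$. By (F2) with $\mu=1$, the sum $\sum_zX'_z$ is within $t$ of its conditional mean, except with probability $2D_ke^{-\ell}\le\delta/4$. Outside these three events,

$$\Delta_\infty^{(k)}=\|D_k\rho^{(k)}-\Pi\|\le t+1/d_0\le\epsilon.\qquad∎$$

### C. Root-mean-square distance

Define $(\Delta_{\rm rms}^{(k)})^2=\mathbb E_U(\Delta_2^{(k)})^2$. A relation similar to the following was found for temporal ensembles in Ref. [12].

**Proposition 1.** *Let $B_0=B$ and $u_x=I$, and let $F^{(j)}=\mathbb E_{x,x'}|\langle x|x'\rangle|^{2j}$. For fixed $k$ and $N_A,N_B\to\infty$, uniformly over all input distributions,*

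$$1+d_B\big(\Delta_{\rm rms}^{(k)}\big)^2=(1+o(1))\sum_{j=0}^k\binom kj\frac{d_A^{\,j}}{j!}F^{(j)}.\tag{S3}$$

*Proof.* Let $f$ be the fidelity between the normalized states labeled by $(x,z)$ and $(x',z')$, and let $w,w'$ be their weights. Then $(\Delta_2^{(k)})^2=\mathbb E_{x,x',z,z'}\,ww'(D_kf^k-1)$. Averaging over $V$ as above removes the terms with $z\neq z'$. Hence $d_B(\Delta_{\rm rms}^{(k)})^2=\mathbb E\,ww'(D_kf^k-1)$, evaluated at $z=z'$.

By (F3), $w$ and $w'$ are within $d_A^{-1/4}$ of 1 except with probability $e^{-\Omega(\sqrt{d_A})}$. Also $\mathbb Ew^m\le m!$. Since $(ww'f)^k=|\langle\phi|\phi'\rangle|^{2k}$, the Cauchy-Schwarz inequality gives

$$1+d_B\big(\Delta_{\rm rms}^{(k)}\big)^2=(1+o(1))\,D_k\,\mathbb E|\langle\phi|\phi'\rangle|^{2k}+o(1).$$

Fix $t=|\langle x|x'\rangle|^2$ and put $p=w/d_B$. Decomposing $U|x'\rangle$ along $U|x\rangle$ and its complement gives, up to a phase,

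$$\langle\phi|\phi'\rangle=d_B\big(\sqrt t\,p+\sqrt{(1-t)p(1-p)}\;\zeta\big).$$

Here $\zeta$ is one coordinate of an independent Haar vector in $\mathbb C^{d-1}$. Its phase is uniform, and $\mathbb E|\zeta|^{2i}=(1+o(1))\,i!/d^i$. Expanding the power and using $\mathbb E[p^a(1-p)^b]=(1+o(1))d_B^{-a}$, we obtain

$$D_k\,\mathbb E_U|\langle\phi|\phi'\rangle|^{2k}=(1+o(1))\sum_{j=0}^k\binom kj\frac{(d_At)^j}{j!}(1-t)^{k-j}.$$

Dropping $(1-t)^{k-j}$ changes term $j<k$ by $O((d_At)^{j+1}/d_A)$, which is negligible relative to the sum. Averaging over $x,x'$ proves the claim. ∎

Orthonormal inputs have $F^{(j)}=2^{-S_c}$ for $j\ge1$, which recovers Eq. (1) when $S_c\le kN_A$. Haar random product states have $F^{(j)}=2^{-Nh_j}$. If $Nh_k\le kN_A$, strict concavity of $h_j$ makes the terms $0<j<k$ exponentially smaller than the term $j=k$. This gives Eq. (3).

## III. Single-qubit classical randomness

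### A. Random codebooks

Draw each codeword independently, using independent Haar random single-qubit rotations on all $N$ inputs, on the $N_1$ measurement bases, and on $N_2$ of the outputs in $A$. Define

$$\Lambda_j=\frac{2^{j(N_A-N_2)}\,\kappa_j^{N_2}}{(j+1)^{N+N_1}} .$$

**Lemma 2.** *Let $\ell\le d_A$ and*

$$\epsilon^2=(C\ell)^{k+2}\max\Big\{2^{kN_A-S_c-N_B},\;2^{-N_0}\max_{0\le j\le k}\Lambda_j\Big\}\le1.\tag{S4}$$

*With probability at least $1-\delta$, the codebook is such that $\Pr_U(\Delta_\infty^{(k)}>\epsilon)\le\delta$.*

*Proof.* The codebook average of $\sigma^{(j)}$ is a tensor product over qubits. Each input and each random measurement basis contributes the maximally mixed state on the symmetric subspace of $j$ qubits, of norm $1/(j+1)$.

For an output rotation $u\in SU(2)$, decompose $u^{\otimes j}=\bigoplus_Ju^{(J)}\otimes I_{m_J}$ into spins $J$, with multiplicities $m_J=\frac{2J+1}{j+1}\binom{j+1}{j/2-J}$. By Schur orthogonality, the nonzero eigenvalues of $\mathbb E_u(|u\rangle\langle u|)^{\otimes j}$ are $2^{-j}m_J/(2J+1)$. The largest occurs at the smallest spin, so

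$$\big\|\mathbb E_u(|u\rangle\langle u|)^{\otimes j}\big\|=2^{-j}\kappa_j.\tag{S5}$$

The average of $\sigma^{(j)}$ thus has norm $\mu=\Lambda_j/d_A^j$.

For $j\ge1$, each codeword contributes a positive operator of norm $R=2^{-S_c-N_1}$, since the vectors $|y\rangle$ are orthogonal. Apply (F2) with $t=\mu+3R\ell$. It gives $\|\sigma^{(j)}\|\le2\mu+3R\ell$ for all $1\le j\le k$, except with probability $2kd^{3k}e^{-\ell}\le\delta$. Substituting into Theorem 1 proves the claim. ∎

### B. Proof of Theorem 2

*Part (a).* Take $\delta=e^{-N^2}$. The prefactor in Eq. (S4) is polynomial in $N$, and the first entry is exponentially small because $r+s>k$. It remains to bound $2^{-N_0}\Lambda_j$.

In protocol I, take $N_1=N_2=0$. Then

$$\log_2\Lambda_j-N_0=N_A\big[j-h_j-r(1+h_j)\big]+O(1).$$

The bracket is $-r$ for $j=0$. For $1\le j\le k$, it is negative because $(j+1)/(1+h_j)$ increases with $j$ and $r>r_k^{\rm I}$.

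In protocols II and III, take $N_0=\lfloor\gamma_0N_A\rfloor$ for a small constant $\gamma_0>0$, with $N_2=0$ and $N_2=N_A$ respectively. Let $a_j=j$ and $a_j=\log_2\kappa_j$ respectively. Then

$$\log_2\Lambda_j-N_0=N_A\big[a_j-(1+2r)h_j+\gamma_0(h_j-1)\big]+O(1).$$

The bracket is $-\gamma_0$ for $j=0$. For small $\gamma_0$, it is negative for $1\le j\le k$ provided that $a_j/h_j<1+2r$ throughout. In protocol II, this holds because $j/h_j$ increases.

In protocol III, the values $\kappa_1,\dots,\kappa_7=\frac12,1,1,2,\frac52,5,7$ give $a_j/h_j<1$ for $j\le7$. The ratio $\kappa_{j+1}/\kappa_j$ equals 2 for odd $j$ and $2(j+1)/(j+4)$ for even $j$, so it is at least $3/2$ for $j\ge8$. Using $\kappa_j\le2^j$, for $j\ge8$ we find

$$\frac{a_{j+1}}{a_j}\ge1+\frac{\log_2(3/2)}{j}>1+\frac1{(j+1)\ln(j+1)}\ge\frac{h_{j+1}}{h_j}.$$

Hence $r>r_k^{\rm III}$ suffices.

*Part (b).* We refine the cardinality bound of Ref. [10] by counting dimensions. If $\rho^{(k)}$ has rank $K<D_k$, then $\Delta_\infty^{(k)}\ge1$. Testing its support also gives $\Delta_1^{(k)}/2\ge1-K/D_k$.

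We always have $K\le2^{S_c+N_B}$ and $D_k\ge2^{kN_A}/k!$, which settles the case $r+s<k$.

The vector $(\langle y,z|U|x\rangle)^{\otimes k}$ is linear in $|x\rangle^{\otimes k}\otimes|\overline{y,z}\rangle^{\otimes k}$. The $k$-th powers of $n$-qubit product states span $(k+1)^n$ dimensions. Hence

$$K\le2^{N_B}(k+1)^N\ \ \text{(protocol I)},\qquad K\le(k+1)^{N+N_B}\ \ \text{(protocol II)}.$$

In both cases, $K/D_k$ is exponentially small when $r<r_k$.

For protocol III, $r<r_k$ forces $k\ge8$. Let $J\in\{0,\frac12\}$ be the smallest spin of $k$ qubits, and put $v=2J+1$, so that $m_J=v\kappa_k$. Let $P$ project the $k$ copies of every qubit of $A$ onto spin $J$. For product unitaries $u$, the operators $Pu^{\otimes k}$ span at most $v^{2N_A}$ dimensions. Therefore

$$\mathrm{rank}(P\rho^{(k)}P)\le v^{2N_A}(k+1)^{N+N_B}.$$

If $\Delta_\infty^{(k)}<1$, this rank equals

$$\mathrm{Tr}(P\Pi)=\frac1{k!}\sum_{\pi\in S_k}\big(v\chi_J(\pi)\big)^{N_A},$$

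where $\chi_J$ is the character of the irreducible representation of $S_k$ on the multiplicity space. Since $k\ge5$ and $m_J>1$, this representation is faithful. The center of $S_k$ is trivial, so $|\chi_J(\pi)|<m_J$ unless $\pi$ is the identity.

Thus $\mathrm{Tr}(P\Pi)=(1+o(1))(v^2\kappa_k)^{N_A}/k!$. Comparing the two expressions gives $(1+2r)h_k\ge\log_2\kappa_k$, contradicting $r<r_k^{\rm III}$.

*Part (c).* Take $N_1=0$, $N_2=N_A$, $S_c=kN_A$ and $\delta=\epsilon/2$. For $j\le7$, we have $\Lambda_j\le1$. Equation (S4) becomes $(C\ell)^{k+2}2^{-N_B}$, which is at most $\epsilon^2$ for some $N_B=O(\log(N_A/\epsilon))$. ∎

## IV. Conversion at logarithmic depth

### A. From Haar unitaries to brickwork circuits

**Lemma 3.** *Consider $2^{O(n)}$ Hermitian matrices $Q(U)$ of dimension $2^{O(n)}$, where $U$ acts on an even number $\Theta(n)$ of qubits. Suppose that each entry is a polynomial with coefficients of total modulus $2^{O(n)}$, whose monomials have equal degree, at most $k$, in $U$ and $\bar U$. Suppose also that $\|Q\|\le\eta_Q=2^{-\Theta(n)}$ except with Haar probability $O(e^{-n^2})$, with all constants uniform in $Q$. Then a random brickwork circuit of depth $O(n)$ satisfies $\|Q\|\le\sqrt{\eta_Q}$ for all $Q$, except with probability $2^{-n}$.*

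*Proof.* Fix a constant integer $m$. Since $\|Q\|\le2^{O(n)}$ always,

$$\mathbb E_{\rm Haar}\mathrm{Tr}\,Q^{2m}\le\dim(Q)\,\eta_Q^{2m}+2^{O(mn)}e^{-n^2}.$$

The polynomial $\mathrm{Tr}\,Q^{2m}$ has degree at most $2km$ in each of $U$ and $\bar U$, and coefficients of total modulus $2^{O(mn)}$. By (F4), its brickwork average differs from its Haar average by at most $2^{O(mn)}e^{-\Omega(T)}$.

For large $n$ and a suitable $T=O(n)$, the brickwork average is therefore at most $3\dim(Q)\eta_Q^{2m}$. Markov's inequality gives $\Pr(\|Q\|>\sqrt{\eta_Q})\le3\dim(Q)\eta_Q^m$. A sufficiently large constant $m$ absorbs the union bound. ∎

### B. Proof of Theorem 3

*Layout.* Choose $r'<r$ with $r'>r_k$ and $r'+s>k$. Let $\xi=\lceil K_0\log_2(N_A/\epsilon)\rceil$ for a large constant $K_0$. For small enough $c$, we have $\xi\le N_A$.

Divide $A$ into $b$ blocks $A_i$, each with $n\in[\xi,2\xi]$ qubits. Each block receives $\lfloor sn\rfloor$ independent seed bits and $\lfloor r'n\rfloor$ bath qubits, with one fewer if needed to make its total length even. At each end facing another block, it also receives a link register of $\lfloor\gamma\xi\rfloor$ qubits, whose dimension we call $\chi$.

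Take $\gamma\le\min\{1/64,(r-r')/2\}$. Counting the links as bath, we then have $N_B\le rN_A$. Each block's table has at most $2^{2s\xi}=\mathrm{poly}(N_A/\epsilon)$ codewords.

*One block.* Treat $A_i$ together with its links as the system, with no output rotations on the links. This raises the entries in Eq. (S4) by at most $2^{2k\gamma n}$. For small $\gamma$, the estimates in the proof of Theorem 2(a) therefore still apply. Fix a codebook satisfying Lemma 2 with $\delta=e^{-n^2}$. A Haar random block unitary then gives relative error $2^{-\Omega(n)}$, except with probability $e^{-n^2}$.

Let $P$ be a Pauli operator on the links. Apply (F3) to the projectors $\frac12(I\pm P)\otimes|y,z\rangle\langle y,z|$, which have rank at least $2^n$ when nonzero. A union bound shows that

$$\big|\langle\phi_{\omega z}|P|\phi_{\omega z}\rangle-\delta_{P,I}\big|\le2^{-n/4}\quad\text{for all }\omega,z,P,\tag{S6}$$

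except with probability $\exp[-\Omega(2^{n/2})]$. The case $P=I$ shows that every weight is close to 1. Hence the polynomial $\tilde\rho_i=\mathbb E_{\omega,z}\phi_{\omega z}^{\otimes k}$ is also within relative error $2^{-\Omega(n)}$ of the Haar moment $\rho_{H,i}$ of the block.

Apply Lemma 3 to the normalized deviation of $\tilde\rho_i$ and to the quantities in Eq. (S6). Let $\chi_i$ be the total link dimension of block $i$. There are at most $\chi^4\le2^{n/16}$ Pauli operators on its links. We conclude that a brickwork circuit of depth $O(\xi)$ satisfies, for some $\eta=2^{-\Omega(\xi)}$,

$$\tilde\rho_i=(1\pm\eta)\rho_{H,i},\qquad\chi_i\,\mathrm{Tr}_{A_i}\phi_{\omega z}=(1\pm\eta)I\quad\text{for all }\omega,z.\tag{S7}$$

For large $K_0$, all blocks succeed with probability at least $1-\epsilon$. We fix such circuits and codebooks.

*Joining the blocks.* Measure each pair of adjacent links in the Bell basis. This requires a fixed nearest-neighbor circuit of depth $O(\xi)$, which we include in $U$, followed by computational basis measurements. For Bell outcomes $\beta$, the rescaled global vector is

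$$|\Phi\rangle=\chi^{b-1}\langle\beta|\bigotimes_i|\phi_i\rangle .$$

Since $\prod_i\chi_i=\chi^{2(b-1)}$, the second part of Eq. (S7) shows that $\langle\Phi|\Phi\rangle\in[(1-\eta)^b,(1+\eta)^b]$ for every seed and outcome. Thus $\rho^{(k)}$ is within relative error $O(b\eta)$ of $\mathbb E\,\Phi^{\otimes k}$.

The latter is the image of $\bigotimes_i\tilde\rho_i$ under a completely positive map. By the first part of Eq. (S7), we may replace each $\tilde\rho_i$ by $\rho_{H,i}\propto\sum_\pi\hat\pi$, at a further relative cost $O(b\eta)$. Here $\hat\pi$ permutes the $k$ copies.

The Pauli operators labeling the Bell outcomes act identically on all copies, so they commute with $\hat\pi$ and drop out. A junction between permutations $\pi$ and $\pi'$ contributes $\chi^{\#(\pi\pi'^{-1})-k}$, where $\#$ counts cycles. The image is therefore proportional to

$$\Omega=\frac1{k!}\sum_{\pi_1,\dots,\pi_b\in S_k}\;\prod_{i=1}^{b-1}\chi^{\#(\pi_i\pi_{i+1}^{-1})-k}\;\bigotimes_{i=1}^b\hat\pi_{i,A_i}.$$

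The terms with all $\pi_i$ equal sum to $\Pi$. Because $\sum_\pi\chi^{\#\pi-k}=\prod_{j<k}(1+j/\chi)\le e^{k^2/2\chi}$, the remaining terms have total norm at most $e^{bk^2/2\chi}-1$.

The operator $\Omega$ is a mixture of $k$-th powers of vectors, so it is supported on the symmetric subspace. Hence $\Omega=(1\pm O(b/\chi))\Pi$. Taking traces fixes the proportionality constant and gives

$$\Delta_\infty^{(k)}=O(b\eta+b/\chi)\le N_A2^{-\Omega(\xi)}\le\epsilon$$

for large $K_0$. The total depth is $O(\xi)$.

*Lower bound.* Let $U$ have depth $T$, and put $n=N_A$. Each layer has at most one gate across a given cut, and single-qubit operations cannot increase Schmidt rank. Every output state thus has Schmidt rank at most $4^T$ across every cut.

Let $S_i$ swap two copies of the first $i$ qubits of $A$, in their order along the line. Then $\mathrm{Tr}(S_i\rho^{(2)})\ge4^{-T}$. For Haar states, the swap of any $m$ qubits has expectation at most $2^{-m}+2^{-(n-m)}$.

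Since $S_iS_j$ swaps $|i-j|$ qubits, the operator $W=\sum_{i=1}^{n-1}S_i$ satisfies

$$\mathrm{Tr}(W\rho_H^{(2)})\le2,\qquad\mathrm{Tr}(W^2\rho_H^{(2)})\le4(n-1).$$

As $W$ commutes with $\Pi$, the Cauchy-Schwarz inequality gives

$$\big|\mathrm{Tr}[W(\rho^{(2)}-\rho_H^{(2)})]\big|\le\Delta_2^{(2)}\sqrt{\mathrm{Tr}(W^2\rho_H^{(2)})}.$$

Therefore $(n-1)4^{-T}\le2+2\epsilon\sqrt{n-1}$, and $T=\Omega(\log n)$. The same argument for the middle cut alone gives $4^{-T}\le\epsilon+3\cdot2^{-n/2}$, so $T=\Omega(\log(1/\epsilon))$ in the stated range. ∎
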